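\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\Bb}{\overline{B^0}}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}

\title{Direct emission and $CP$-violation in
$B^0,\overline{B^0}\to\pi^+\pi^-\gamma$ in the heavy-quark limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate the decay $\Bb\to\pi^+\pi^-\gamma$ in the interior of the Dalitz
plot in QCD factorization. Both helicity amplitudes are obtained at leading
order in closed form, with no multipole truncation and no free normalization.
Direct emission in this region is dominated by the tree operators. The penguin
${\cal O}_7$ enters at order $\alpha_s$ and supplies about $1\%$ of the
amplitude. Its interference term in the photon spectrum $dBr/dx$
($x=2E_\gamma/m_B$) begins as $8\times10^{-10}\,x\cos\alpha_{eff}$, two to three
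orders of magnitude below earlier model estimates. We also obtain the complete
$O(\alpha_s)$ forward-backward asymmetry of an untagged $B^0/\Bb$ beam,
including the strong phase, which comes from the charm loop.
\end{abstract}

\section{Introduction}

Sehgal and van Leusen~\cite{SvL} proposed two probes of $CP$ violation in
$\Bb(B^0)\to\pi^+\pi^-\gamma$ that need no flavour tag. One is a term
proportional to $\cos\alpha_{eff}$ in the photon spectrum, where
\begin{equation}
\alpha_{eff}=\pi-\arg[\lambda_t^*\,{\cal A}(\Bb\to\pi^+\pi^-)],
\qquad \lambda_i=V_{ib}V_{id}^* .
\end{equation}
The other is a forward-backward asymmetry
$f(x)\sin\delta_{str}\sin\alpha_{eff}$. (See~\cite{GT} for untagged asymmetries
in other channels.) Their amplitude was the sum of pointlike bremsstrahlung and
a direct term attributed to ${\cal O}_7$. The size of the direct term, its
energy dependence and its quadrupole admixture had to be assumed, and the strong
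phase $\delta_{str}$ was left open. In this paper we replace these four inputs
by a calculation, valid for $m_b\to\infty$ when all three two-particle invariant
masses are large.

Related work has dealt with other regions or other observables. Bremsstrahlung
in $B\to\pi\pi$ has been treated for pointlike mesons~\cite{BI}, and
structure-dependent QED corrections have been factorized for real photon
energies far below $\Lambda_{QCD}$~\cite{BBTV}. Factorization relations exist
for a hard photon accompanied by a soft pion~\cite{GP}. The decays $D\to PP\gamma$
have been studied in QCD factorization and chiral perturbation
theory~\cite{ABH}. The quark processes $b\to s(d)\,q\bar q\gamma$ have been
calculated as contributions to inclusive rates~\cite{incl}. Closest in method
are the analyses of $B\to3\pi$~\cite{KMV} and $B\to\pi\pi\ell\nu$~\cite{BFvD} at
large invariant masses. The latter gives the $B\to\pi\pi$ kernel of a general
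quark bilinear, of which our ${\cal O}_7$ kernel is a special case. We know of
no earlier calculation of the dominant four-quark amplitude in this region, of
its absorptive part, or of the resulting spectrum and asymmetry.

We use the Hamiltonian and conventions of Ref.~\cite{BBNS},
\begin{equation}
H=\frac{G_F}{\sqrt2}\sum_{j=u,c}\lambda_j\Big(C_1{\cal O}_1^j+C_2{\cal O}_2^j
+\sum_{i=3}^{8}C_i{\cal O}_i\Big).
\end{equation}
Here ${\cal O}_1^j=(\bar jb)_{V-A}(\bar dj)_{V-A}$, ${\cal O}_2^j$ is its
colour-rearranged partner, ${\cal O}_{3\ldots6}$ are the QCD penguins,
${\cal O}_7=-\frac{em_b}{8\pi^2}\bar d\sigma_{\mu\nu}F^{\mu\nu}(1+\gamma_5)b$,
and ${\cal O}_8$ is the gluonic analogue of ${\cal O}_7$. The covariant
derivative is $iD=i\partial+eQA+gA^aT^a$. Electroweak four-quark penguins are
neglected, and the small coefficients $C_{3\ldots6}$ are counted as
$O(\alpha_s)$.

Our framework is QCD factorization at leading power in $\Lambda_{QCD}/m_b$, with
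the $B\to\pi$ form factor counted as $O(\alpha_s^0)$~\cite{BBNS}. A hard
wide-angle photon carries no colour. When it is emitted at short distance it
leaves behind the same soft and collinear quark fields as in
$B\to\pi\pi$~\cite{BPRS}. Emission from the soft spectator is a separate
contribution, which we examine below. As in~\cite{KMV,BFvD}, we work at fixed
order and verify that the convolutions converge. We do not prove factorization
to all orders.

\section{Differential Decay Rate}

Let $P,p,q,k$ be the momenta of $\Bb,\pi^+,\pi^-,\gamma$. We set $m_B=m_b=1$ and
$m_\pi=0$. With $\theta$ the angle between $\pi^+$ and photon in the dipion rest
frame,
\begin{equation}
s=2p\cdot q=1-x,\quad y_+=2p\cdot k=x(1-w),\quad y_-=2q\cdot k=xw,
\end{equation}
where $w=(1+\cos\theta)/2$. The region considered is
$s,y_\pm\gg\Lambda_{QCD}/m_b$.

Two hadronic functions enter. The $\pi^-$ is formed from $d(zq)$ and
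$\bar u(\bar zq)$, $\bar z=1-z$, with distribution amplitude
$\phi(z)=\phi(\bar z)$. We write
\begin{equation}
\an{F}_\phi=\int_0^1dz\,\phi(z)F(z),\qquad \an{1}_\phi=1,\qquad
I=\an{1/z}_\phi .
\end{equation}
The asymptotic form $\phi=6z\bar z$ has $I=3$. The $\pi^+$ takes up the
spectator, and the large-recoil relations~\cite{LEET} give, up to a phase,
\begin{equation}
\an{\pi^+(p)|\bar u\,\Gamma\,b|\Bb}=\tfrac12\,\xi(E_+)\,
\tr[\sla p\,\Gamma(\sla P+1)],\qquad E_+=\tfrac12(1-y_-). \label{xi}
\end{equation}
To this order $\xi$ is the semileptonic form factor $f_+$, so that
\begin{equation}
\rho(y_-)\equiv\frac{\xi(E_+)}{\xi(1/2)}=\frac{f_+(y_-m_B^2)}{f_+(0)}
\end{equation}
is measurable in $B\to\pi\ell\nu$.

We use spinors with $\an{ij}[ji]=2p_i\cdot p_j$,
$\sla p=|p\rangle[p|+|p]\langle p|$ and $\gamma_5|p\rangle=|p\rangle$. For an
outgoing photon of helicity $h=\pm$,
\begin{equation}
\sla\epsilon_+\sla k=\sqrt2\,|k][k|,\qquad
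\sla\epsilon_-\sla k=-\sqrt2\,|k\rangle\langle k| . \label{ek}
\end{equation}
The bremsstrahlung factor is
\begin{equation}
J_h=\frac{\epsilon_h\cdot p}{k\cdot p}-\frac{\epsilon_h\cdot q}{k\cdot q},\quad
J_-=\frac{\sqrt2\an{kp}[pq]\an{qk}}{y_+y_-},\quad
J_+=-\frac{\sqrt2[kp]\an{pq}[qk]}{y_+y_-}. \label{J}
\end{equation}
We define reduced amplitudes ${\cal T}$ and $M_h$ by
\begin{equation}
{\cal A}(\Bb\to\pi^+\pi^-)={\cal N}\,{\cal T},\qquad
{\cal A}_h(\Bb\to\pi^+\pi^-\gamma)=-e\,{\cal N}J_h\,\rho\,M_h ,
\end{equation}
with $|{\cal N}|=G_Ff_\pi f_+(0)/\sqrt2$. Pointlike bremsstrahlung corresponds
to $\rho M_h={\cal T}$. Since $|J_h|^2=2s/(y_+y_-)$, and the ratio of three-body
to two-body phase space is $dy_+dy_-/16\pi^2$,
\begin{equation}
\frac{dBr}{dx\,d\cos\theta}=Br_0\,\frac{\alpha_{em}}{\pi}\,
\frac{1-x}{x\sin^2\theta}\;\rho^2\sum_h\left|\frac{M_h}{\cal T}\right|^2,
\label{rate}
\end{equation}
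where $Br_0=Br(\Bb\to\pi^+\pi^-)$.

Without gluon exchange, a Fierz transformation reduces the leading-twist part of
the Hamiltonian to ${\cal T}(\bar ub)_{V-A}(\bar du)_{V-A}$, with
\begin{equation}
{\cal T}=\lambda_ua_1-\lambda_ta_4,\qquad a_1=C_1+C_2/3,\quad a_4=C_4+C_3/3 .
\end{equation}
Eq.~(\ref{xi}) and the pion projector amount to using the spinors $\langle p|$,
$\langle q|$, $|q]$ and $(\sla P+1)|p]$ for $u$, $d$, $\bar u$ and $b$. The
four-quark vertex is then
\begin{equation}
4\,\langle p|\gamma^\mu|p]\,\langle q|\gamma_\mu|q]=8\an{pq}[qp]=8s ,
\label{base}
\end{equation}
and the factor 8 is absorbed in ${\cal N}$.

The photon can be attached to any of the four lines. Apart from the common
factor $-e$, this inserts next to the external spinor
\begin{equation}
\begin{aligned}
u:&\quad Q_u\frac{2\epsilon\cdot p+\sla\epsilon\sla k}{y_+},&\qquad
d:&\quad Q_d\frac{2z\,\epsilon\cdot q+\sla\epsilon\sla k}{zy_-},\\
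\bar u:&\quad Q_u\frac{-2\bar z\,\epsilon\cdot q+\sla\epsilon\sla k}{\bar zy_-},&
b:&\quad -Q_d\frac{2\epsilon\cdot P+\sla\epsilon\sla k}{x},
\end{aligned}\label{ins}
\end{equation}
with $Q_u=2/3$ and $Q_d=-1/3$. The spin-independent terms give $Q_usJ_h$ for the
pair $(u,\bar u)$ and $-Q_d(y_+/x)sJ_h$ for the pair $(b,d)$. By Eq.~(\ref{ek}),
the spin terms of $u$ and $d$ act only for $h=-$, and those of $\bar u$ and $b$
only for $h=+$. They are
\begin{equation}
\begin{aligned}
u:&\quad -\frac{\sqrt2Q_u}{y_+}\an{pk}\an{kq}[qp]=Q_u\,y_-\,J_- ,\\
d:&\quad -\frac{\sqrt2Q_d}{zy_-}\an{qk}\an{pk}[qp]=-Q_d\,\frac{y_+}{z}\,J_- ,\\
\bar u:&\quad \frac{\sqrt2Q_u}{\bar zy_-}\an{pq}[kq][kp]
 =Q_u\,\frac{y_+}{\bar z}\,J_+ ,\\
b:&\quad -\frac{\sqrt2Q_d}{x}\an{pq}[qk][kp]=Q_d\,\frac{y_+y_-}{x}\,J_+ .
\end{aligned}\label{spin}
\end{equation}
As a check, give each parton a charge proportional to $p_i\cdot k$. Both
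helicity amplitudes then vanish, as the radiation-zero theorem~\cite{BB}
requires.

Each pair is separately gauge invariant, and the coefficients of $J_h$ are
\begin{equation}
\begin{aligned}
U_-&=Q_u(s+y_-), & U_+&=Q_u\Big(s+\frac{y_+}{\bar z}\Big),\\
D_-&=-Q_d\,y_+\Big(\frac sx+\frac1z\Big),\qquad &
D_+&=-Q_d\,y_+\,\frac{s-y_-}{x}.
\end{aligned}\label{UD}
\end{equation}
The leading-order amplitude is therefore $M_h={\cal T}H_h$, with
$H_h=\an{U_h+D_h}_\phi$:
\begin{equation}
\boxed{\;
\begin{aligned}
H_-&=1-\frac w3+\Big(\frac I3-1\Big)y_+ ,\\
H_+&=1-x-\frac w3(1-y_-)+\frac{2I}{3}\,y_+ .
\end{aligned}\;}\label{H}
\end{equation}
Eqs.~(\ref{rate}) and (\ref{H}) give the Dalitz distribution in terms of $Br_0$,
the shape of $f_+$, and the moment $I$ that also governs
$\gamma^*\gamma\to\pi^0$~\cite{LB}. Examples are given in table~\ref{tab}.

Relative to bremsstrahlung, the direct electric amplitude is
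$\frac12\rho(H_++H_-)-1$, and the magnetic one has magnitude
$\frac12\rho|H_+-H_-|$. Direct emission thus occurs at order $\alpha_s^0$. It
populates both helicities and has the weak phase of ${\cal T}$, rather than that
of $\lambda_t$. For $\Lambda_{QCD}/m_b\ll x\ll1$,
\begin{equation}
H_\pm\to1-\frac w3=\frac{5-\cos\theta}{6}. \label{soft}
\end{equation}
This differs from the pointlike value 1 because the photon sees the charge $2/3$
of the fast $u$ quark instead of the charge of the $\pi^+$. Low's theorem
applies at $E_\gamma\ll\Lambda_{QCD}$, outside our region.

The chirally enhanced operator $(\bar ub)_{S-P}(\bar du)_{S+P}$ is a power
correction, but it is easily included at this order. Gauge invariance fixes
$\an{\pi^-\gamma|\bar d(1+\gamma_5)u|0}$ to its pointlike form, since
$\epsilon\cdot q$ is the only scalar linear in $\epsilon$. The heavy-light
vertex is $[p|\sla P|p\rangle=1-y_-$, and its spin terms add
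$(Q_uy_--Q_dy_+y_-/x)J_+$. The contribution of this operator to ${\cal T}$ is
therefore multiplied by $1-w/3$ for $h=+$ and by $(1-y_-)(1-w/3)$ for $h=-$. The
limit (\ref{soft}) is unchanged.

It remains to consider emission from the spectator, of soft momentum $l$. As in
$B\to\gamma\ell\nu$~\cite{DS}, the propagator $1/(2k\cdot l)$ produces the
inverse moment $1/\lambda_B$ of the $B$ distribution amplitude, and the line
enters the hard process as an outgoing $d$ quark of momentum $k$. A hard gluon
is then needed to create a $d\bar d$ pair. The relative order is
$\alpha_sf_Bf_\pi/(m_B\lambda_B\xi)$, the same as for spectator scattering in
$B\to\pi\pi$. An endpoint divergence here would signal a soft term missing from
Eq.~(\ref{H}), so we check that there is none.

Let the $\bar d$ in the $\pi^+$ have momentum $\bar z'p$. The gluon momentum is
$\bar z'p+k$ or $\bar z'p+zq$, with virtuality $\bar z'y_+$ or $z\bar z's$. In
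both cases the linear endpoint zeros of $\phi(z)\phi(z')$ cancel its propagator.
There is one further hard quark propagator. If the second kind of gluon is
emitted by the $u$ or the $\bar u$, the denominator is $zs$ or $\bar z's$, and
the small factor cancels against the numerator:
\begin{equation}
\gamma^\mu\sla p\gamma_\mu(\sla p+z\sla q)=-2z\,\sla p\sla q,\qquad
(\sla q+\bar z'\sla p)\gamma_\mu\sla q\gamma^\mu=-2\bar z'\,\sla p\sla q .
\end{equation}
For every other attachment the denominator has fixed sign, and its modulus is at
least one of $y_+$, $\bar z'y_++zy_-$ and $\bar z'y_++\bar zy_-$. The inverse of
each is integrable over $z$ and $z'$. Spectator emission is thus a finite
$O(\alpha_s)$ correction to the tree amplitude. Its value will not be needed.

\section{Photon Energy Spectrum}

The operator ${\cal O}_7$ contains no $u$ field, so the $u\bar u$ pair must come
from a gluon of momentum $\ell=p+\bar zq$. The gluon field is
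$g\,\eta^\mu T^a/t_1$, where
\begin{equation}
t_1=\ell^2=\bar zs,\qquad \eta^\mu=\langle p|\gamma^\mu|q],\qquad
\sla\eta=2\big(|p\rangle[q|+|q]\langle p|\big).
\end{equation}
Relative to Eq.~(\ref{base}), such diagrams carry a factor $-C_F/(8N_c)$ from
colour, Fermi statistics and normalization. We abbreviate
$\kappa=\alpha_sC_F/(4\pi N_c)=\alpha_s/9\pi$.

The vertex is $\Gamma_7=-\frac{e}{4\pi^2}\sla\epsilon\sla k(1+\gamma_5)$. It
vanishes for $h=+$ and equals $\frac{\sqrt2e}{2\pi^2}|k\rangle\langle k|$ for
$h=-$. Gluon emission from $d$ and from $b$ gives
\begin{multline}
-\frac{g^2}{t_1}\langle q|\left[\frac{\sla\eta(\sla p+\sla q)\Gamma_7}{s}
+\frac{\Gamma_7(\sla k+z\sla q+1)\sla\eta}{zy_--1}\right](\sla P+1)|p]\\
=-\frac{eg^2}{\pi^2t_1}\,y_+y_-J_-\left[1+\frac1{1-zy_-}\right].
\end{multline}
Hence $M^{(7)}_+=0$ and
\begin{equation}
M^{(7)}_-=2\kappa\lambda_tC_7\,\frac{y_+y_-}{s}\,K(y_-),\qquad
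K(y)=\Big\langle\frac1{\bar z}\Big(1+\frac1{1-zy}\Big)\Big\rangle_\phi .
\label{M7}
\end{equation}
The same function $K$ follows from Eq.~(3.13) of Ref.~\cite{BFvD} on inserting
$\Gamma\propto|k\rangle\langle k|$. For asymptotic $\phi$,
\begin{equation}
K(y)=3-6\,\frac{y+\ln(1-y)}{y^2}=6+2y+\cdots .
\end{equation}

We insert Eqs.~(\ref{H}) and (\ref{M7}) in Eq.~(\ref{rate}), and use $C_7<0$ and
${\rm Re}(\lambda_t/{\cal T})=-|\lambda_t/{\cal T}|\cos\alpha_{eff}$. The
interference term is
\begin{equation}
\frac{dBr^{(7)}}{dx}=Br_0\frac{\alpha_{em}}{\pi}\,\varepsilon_7\cos\alpha_{eff}\;
x\int dw\,\rho^2H_-K,\qquad
\varepsilon_7=2\kappa\left|\frac{C_7\lambda_t}{\cal T}\right| . \label{int}
\end{equation}
The integrand is bounded at $w=0$ and $w=1$. The continuum result is therefore
insensitive to a small angular cut, and we integrate over $0<w<1$. The expansion
$c_1^{(7)}x+c_2^{(7)}x^2+\cdots$ has
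\begin{equation}
c_1^{(7)}=\frac{5I}{3}\,Br_0\frac{\alpha_{em}}{\pi}\,\varepsilon_7\cos\alpha_{eff},
\qquad
\frac{c_2^{(7)}}{c_1^{(7)}}=\frac{7}{45}\,[1+6\rho'(0)], \label{c12}
\end{equation}
where the second relation assumes asymptotic $\phi$.

For numerical estimates we take $Br_0=5.1\times10^{-6}$ as in~\cite{SvL},
$f_\pi=130$~MeV, $f_+(0)=0.25$ and $\tau_B=1.52$~ps, which give
$|{\cal T}|=3.2\times10^{-3}$. With $|\lambda_t|=8.6\times10^{-3}$,
$\alpha_s=0.22$ and the effective coefficient $C_7=-0.32$, one has
$\varepsilon_7=0.013$. Asymptotic $\phi$ and the scaling law
$\rho=(1-y_-)^{-2}$~\cite{LEET} then give
\begin{equation}
c_1^{(7)}\simeq8\times10^{-10}\cos\alpha_{eff},\qquad
c_2^{(7)}\simeq1.6\times10^{-9}\cos\alpha_{eff}.
\end{equation}
In the models of Ref.~\cite{SvL}, with direct branching ratios between $10^{-7}$
and $10^{-6}$, the coefficient of $\cos\alpha_{eff}$ in $c_1$ lies between
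$7\times10^{-8}$ and $1.7\times10^{-6}$. The calculated value is smaller by a
factor of about $90$ to $2000$. Eq.~(\ref{int}) is moreover of the same order in
$\alpha_s$ as the radiative corrections to Eq.~(\ref{H}). An extraction of
$\alpha_{eff}$ from this term would require the four-quark amplitude to better
than $1\%$.

\section{Asymmetry in the Angular Distribution}

The coefficient of $\lambda_u$ in $M_h$ is $a_1H_h+O(\alpha_s)$, with $H_h$
real, and the coefficient of $\lambda_c$ is $O(\alpha_s)$. To obtain the direct
$CP$ asymmetry at $O(\alpha_s)$ we therefore need only the imaginary part of the
latter.

The operators ${\cal O}_{3\ldots6}$ give the real term $a_4H_h$. For
${\cal O}^c_{1,2}$, ${\cal O}_7$ and ${\cal O}_8$, the one available gluon must
create the $u\bar u$ pair, so there is no spectator term at this order.
Eq.~(\ref{M7}) has no strong phase. The diagrams of ${\cal O}_8$ are trees with
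denominators $t_1$, $y_+$, $zy_-$, $\bar zy_-$, $-x$ and
\begin{equation}
t_2=(\ell+k)^2=t_1+\delta,\qquad \delta=y_++\bar zy_- .
\end{equation}
None vanishes for $0<z<1$, and no diagram is more singular than $1/(z\bar z)$.
Their contribution to $M_h$ is finite and real. A charm loop with only a real
photon attached vanishes, and the one-gluon loop of ${\cal O}_2^c$ vanishes by
colour. The only source of a phase is thus the loop of ${\cal O}_1^c$ with the
gluon attached, as in the mechanism of Bander, Silverman and Soni~\cite{BSS}.

After a Fierz transformation, the loop is contracted with the $b\to d$ current
$n^\lambda=\langle q|\gamma^\lambda|p]$. This satisfies $n\cdot p=n\cdot q=0$
and $n\cdot\eta=-2s$. A gluon wave $\eta$ induces in
$\frac12\bar c\gamma^\lambda(1-\gamma_5)c$ the vacuum polarization current
\begin{equation}
\begin{aligned}
B^\lambda&=-\frac{g\,t_1}{16\pi^2}\,\eta^\lambda\,G(t_1),\\
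G(t)&=-4\int_0^1d\nu\,\nu(1-\nu)\ln[m_c^2-\nu(1-\nu)t-i0],
\end{aligned}\label{bubble}
\end{equation}
where a real subtraction constant is omitted. This acts like the vertex
(\ref{base}) with coefficient $-\lambda_c\kappa C_1G$, as in
$B\to\pi\pi$~\cite{BBNS}. If the photon is emitted by $b$ or $d$, the argument
of $G$ is $t_1$. If it is emitted by $u$ or $\bar u$, the argument is $t_2$, and
the longitudinal part of the loop drops out in the sum of the two diagrams.
These four diagrams give $-\lambda_c\kappa C_1[G(t_1)D_h+G(t_2)U_h]$.

Emission from the loop itself gives a triangle, of which only the axial part
survives. Adding both orientations, with $S(r)=(\sla r-m_c)^{-1}$, the induced
current is
\begin{equation}
T^\lambda=igeQ_u\int\frac{d^4r}{(2\pi)^4}\,
\tr[\gamma^\lambda\gamma_5S(r-k)\sla\epsilon S(r)\sla\eta S(r+\ell)] .
\label{tri}
\end{equation}
Let $E(a,b,c,d)=\tr[\gamma_5\sla a\sla b\sla c\sla d]$. For
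$k^2=\epsilon\cdot k=\eta\cdot\ell=0$, Rosenberg's gauge-invariant
representation~\cite{Ros} reads
\begin{align}
n\cdot T=N_T\Big\{&I_1\big[(\eta\cdot k)E(n,\epsilon,k,\ell)
-(k\cdot\ell)E(n,\epsilon,k,\eta)
+(\epsilon,k\leftrightarrow\eta,\ell)\big]\nonumber\\
&-(I_1+I_3)\,t_1E(n,\epsilon,k,\eta)\Big\},
\end{align}
where $N_T$ is a constant and
\begin{equation}
I_j=\int[d\nu]\,\frac{\nu_2\nu_j}{\Delta},\qquad
\Delta=m_c^2-\nu_2\nu_3t_1-\nu_1\nu_2t_2-i0,
\end{equation}
with $[d\nu]=d^3\nu\,\delta(1-\nu_1-\nu_2-\nu_3)$. The Schouten identity reduces
this to
\begin{equation}
n\cdot T=-N_T\big\{I_1\,n\cdot(k+\ell)\,E(\epsilon,k,\ell,\eta)
+I_3\,t_1E(\epsilon,k,n,\eta)\big\}. \label{tri2}
\end{equation}

To fix $N_T$ in our conventions, replace $n$ by $k+\ell$. Eq.~(\ref{tri2})
becomes $-N_TE(\epsilon,k,\ell,\eta)(m_c^2I_0-\frac12)$, where
$I_0=\int[d\nu]/\Delta$ and the constant is the anomaly. In Eq.~(\ref{tri}) we
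use
\begin{equation}
(\sla k+\sla\ell)\gamma_5=S^{-1}(r+\ell)\gamma_5+\gamma_5S^{-1}(r-k)
+2m_c\gamma_5 .
\end{equation}
The last term gives $-\frac{geQ_u}{8\pi^2}m_c^2I_0E(\epsilon,k,\ell,\eta)$, so
$N_T=geQ_u/8\pi^2$.

Returning to the physical $n$, Eqs.~(\ref{ek}) and (\ref{J}) give
\begin{equation}
E(\epsilon_h,k,n,\eta)=-4y_+y_-J_h,\qquad
(n\cdot k)\,E(\epsilon_h,k,\ell,\eta)=-2\chi_h\,y_+y_-J_h ,
\end{equation}
with $\chi_-=y_+$ and $\chi_+=\bar zy_-$. The factor that converts an induced
current into an amplitude is the same as for Eq.~(\ref{bubble}), where
$n\cdot B=gt_1sG/8\pi^2$ corresponds to $-\lambda_c\kappa C_1sG$. The complete
charm-loop amplitude, up to the real subtraction, is therefore
\begin{equation}
M_h^{(c)}=-\lambda_c\kappa C_1\Big\langle G(t_1)D_h+G(t_2)U_h
-2Q_uy_+y_-\Big(\frac{\chi_h}{t_1}I_1+2I_3\Big)\Big\rangle_\phi . \label{Mc}
\end{equation}

To extract the imaginary part, put $\nu_1=(1-\nu_2)\tau$. Then
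$\Delta=m_c^2-\nu_2(1-\nu_2)(t_1+\tau\delta)$. Symmetrizing in
$\nu_2\leftrightarrow1-\nu_2$ and integrating by parts in $\tau$ gives
\begin{equation}
I_1=\frac{L(t_2)-\bar L}{2\delta},\qquad I_3=\frac{\bar L-L(t_1)}{2\delta}.
\end{equation}
Here $L(t)=-\int_0^1d\nu\ln[m_c^2-\nu(1-\nu)t-i0]$, and $\bar L$ is its mean
over $t_1<t<t_2$. Define $v(t)=\sqrt{1-4m_c^2/t}$ above threshold and $v=0$
below. Then ${\rm Im}\,L=\pi v$ and ${\rm Im}\,G=\pi(v-v^3/3)$. With
$v_i=v(t_i)$ and $\bar v$ the corresponding mean, we find
${\rm Im}(M_h^{(c)}/\lambda_c)=-\pi\kappa C_1\Omega_h$, where
\begin{align}
\Omega_h=\Big\langle&\Big(v_1-\frac{v_1^3}3\Big)D_h
+\Big(v_2-\frac{v_2^3}3\Big)U_h\nonumber\\
&-\frac{Q_uy_+y_-}{\delta}
\Big[\frac{\chi_h}{t_1}(v_2-\bar v)+2(\bar v-v_1)\Big]\Big\rangle_\phi .
\label{Om}
\end{align}
The mean $\bar v$ is elementary, since
$\int v\,dt=tv-4m_c^2\,{\rm artanh}\,v$. The integrand has at most simple poles
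at $z=0,1$, so the convolution converges.

The sign and size of the triangle can be checked independently at the threshold
$t_1=4m_c^2$. There the cut is a spin-one $c\bar c$ pair, each quark having
momentum $\ell/2$. Applying Eq.~(\ref{ins}) to the charm lines, the
spin-independent terms cancel. With $P_L=(1-\gamma_5)/2$, the spin terms
multiply the vertex $s$ by
\begin{equation}
\frac{2Q_u}{\delta}\,
\frac{\tr[(\sla\epsilon\sla k\sla nP_L+\sla nP_L\sla\epsilon\sla k)\sla\eta]}
{\tr[\sla nP_L\sla\eta]}=\frac{2Q_uy_+y_-}{s\,\delta}\,J_h .
\end{equation}
The term linear in $v_1$ must thus have coefficient $D_h+2Q_uy_+y_-/\delta$, as
it does in Eq.~(\ref{Om}).

The $B^0$ rate follows from the $\Bb$ rate by $\lambda_i\to\lambda_i^*$ and
$\cos\theta\to-\cos\theta$. Mixing drops out of the sum of the two when
$\Delta\Gamma$ and $CP$ violation in mixing are neglected. Define
\begin{equation}
W=\rho^2\sum_hH_h^2,\qquad Y=\rho^2\sum_hH_h\Omega_h,\qquad
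\zeta=\frac{2\alpha_s}{9}\,\frac{C_1}{a_1}
\left|\frac{\lambda_t}{\lambda_u}\right|\sin\alpha .
\end{equation}
Since ${\rm Im}(\lambda_u^*\lambda_c)=-|\lambda_u\lambda_t|\sin\alpha$,
\begin{equation}
\rho^2\sum_h\big(|M_h(\lambda)|^2-|M_h(\lambda^*)|^2\big)
=-2\zeta\,|\lambda_u|^2a_1^2\,Y+O(\alpha_s^2).
\end{equation}
Let ${\cal F}$ and ${\cal B}$ be the untagged rates at $\cos\theta=c$ and $-c$.
The terms even under $\lambda\to\lambda^*$ cancel in their difference, and
\begin{equation}
\boxed{\;Asy(x,c)=\frac{{\cal F}-{\cal B}}{{\cal F}+{\cal B}}
=-\zeta\,\frac{Y(x,c)-Y(x,-c)}{W(x,c)+W(x,-c)}+O(\alpha_s^2).\;}\label{asy}
\end{equation}
For an angular interval, numerator and denominator are each integrated with the
weight $dc/(1-c^2)$. Eq.~(\ref{asy}) replaces the expression
$f(x)\sin\delta_{str}\sin\alpha_{eff}$ of Ref.~\cite{SvL}. It contains no free
multipole ratio or strong phase. It is also independent of $C_7$, which first
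affects the asymmetry at $O(\alpha_s^2)$.

For $\Lambda_{QCD}/m_b\ll x\ll1$ the triangle term vanishes and
$\Omega_h\to\Omega_0(1-w/3)$, where $\Omega_0=\an{v-v^3/3}_\phi$ at $t=\bar z$.
The direct $CP$ parameter of $B^0\to\pi^+\pi^-$ at the same order is
$C^{(1)}_{\pi\pi}=\zeta\Omega_0$. Hence
\begin{equation}
Asy(x,c)\to C^{(1)}_{\pi\pi}\,\frac{10c}{25+c^2}. \label{asysoft}
\end{equation}
In this limit the ratio of the untagged radiative asymmetry to the tagged
two-body asymmetry is fixed by the quark charges, and is at most $5/13$.

With $C_1/a_1=1.06$ and $|\lambda_t/\lambda_u|\sin\alpha=2.4$ one has
$\zeta\simeq0.12$. For asymptotic $\phi$ and $m_c/m_b=0.3$, $\Omega_0=0.357$ and
$C^{(1)}_{\pi\pi}\simeq0.04$. The asymmetry (\ref{asysoft}) is then below $2\%$,
and equals $0.6\%$ at $c=1/3$. At $x=1/2$, $c=1/3$, table~\ref{tab} gives
$-0.2\%$. The latter value involves a cancellation and is sensitive to the shape
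of $f_+$. It becomes $+1.4\%$ for constant $\rho$.

These numbers are limiting predictions, and the corrections at the physical $b$
mass may be large. The window in which Eqs.~(\ref{soft}), (\ref{c12}) and
(\ref{asysoft}) apply is marginal for $m_B=5.3$~GeV. Resonances can also reach
far into the Dalitz plot, as stressed for $B\to3\pi$ in~\cite{KMV}. Finally, the
measured value $C_{\pi\pi}=-0.311\pm0.045\pm0.015$~\cite{LHCb} differs from
$C^{(1)}_{\pi\pi}$ in both size and sign. Whatever causes this difference may
affect the radiative asymmetry as well. Inserting the measured value in
Eq.~(\ref{asysoft}) would give $-4\%$ at $c=1/3$, but that substitution does not
follow from our derivation.

\section{Summary}

We have calculated the continuum amplitude for $B^0,\Bb\to\pi^+\pi^-\gamma$ at
leading power in QCD factorization, obtaining each observable at its first
non-vanishing order in $\alpha_s$. The Dalitz distribution, Eqs.~(\ref{rate})
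and (\ref{H}), is dominated by emission from the quarks of the four-quark vertex
and is normalized by the two-body branching ratio. The interference with
${\cal O}_7$, Eq.~(\ref{int}), is two to three orders of magnitude smaller at
low photon energy than previously assumed. The untagged forward-backward
asymmetry does not depend on that interference. It arises at $O(\alpha_s)$ from
the absorptive part of the charm loop and is given by Eqs.~(\ref{Om}) and
(\ref{asy}).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $\cos\theta=+1/3$ & $\cos\theta=-1/3$\\
\hline
$(y_+,y_-)$ & $(1/6,\,1/3)$ & $(1/3,\,1/6)$\\
$\rho$ & $9/4$ & $36/25$\\
$H_-$ & $7/9$ & $8/9$\\
$H_+$ & $37/54$ & $29/27$\\
$|M_-^{(7)}/{\cal T}|$ & $0.010$ & $0.009$\\
$\Omega_-$ & $0.032+0.249-0.068$ & $0.065+0.242-0.106$\\
$\Omega_+$ & $0.001+0.243-0.066$ & $0.004+0.475-0.062$\\
$W$ & $5.44$ & $4.03$\\
$Y$ & $1.46$ & $1.30$\\
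\hline
$dBr/dx\,d\cos\theta$ & $7.2\times10^{-8}$ & $5.4\times10^{-8}$\\
pointlike value & $2.7\times10^{-8}$ & $2.7\times10^{-8}$\\
\hline
\end{tabular}
\caption{Two mirror points of the Dalitz plot at $x=1/2$, for $\phi=6z\bar z$,
$\rho=(1-y_-)^{-2}$ and $m_c/m_b=0.3$. The entries for $\Omega_h$ show the three
terms of Eq.~(\ref{Om}) in order. The first two are elementary integrals, and
the third is a Simpson-rule estimate made by hand.\label{tab}}
\end{table}

\end{document}
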